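# Learning Matrix Product State Based Quantum Classifiers with Sample Size Linear in the Bond Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix product state (MPS) quantum classifier reads $N$ data qubits one at a time through a quantum memory of dimension $\chi$. It has order $N\chi^2$ parameters, and guarantees based on parameter counting require at least that many training examples. We show that the dependence on $\chi$ can be reduced from quadratic to linear. Suppose that the features are independent, or come from an unknown hidden Markov source with $h$ states, and let the labels be arbitrary. Then $\widetilde O(h^3N^{5/2}\chi/\varepsilon^8)$ examples suffice to select a circuit whose cost on unseen data is within $\varepsilon$ of the best possible. At fixed accuracy the bound improves to $h^3N^{2+o(1)}\chi\log(2h\chi)$. We also prove a lower bound of $\widetilde\Omega(N\chi\min\{N,\chi,\sqrt h\})$ for $N\ge 8\log_2\chi$, so the exponent of $\chi$ is optimal. Finally, on independent features, every such classifier is within root-mean-square error $\varepsilon$ of a classical MPS of bond dimension $\chi/\varepsilon^2$, for any $N$.

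## 1. Introduction

Quantum machine learning uses trainable quantum circuits as statistical models. Tensor networks are a convenient way to design these circuits, because they allow a long input to be processed with few qubits. The simplest example is the matrix product state. In its circuit, a small register interacts with each data qubit in turn and is measured at the end.

Bhatia, Saggi, Kumar and Jain [1] applied this classifier to the Iris dataset and to meteorological data, and reported test accuracies between 73% and 90%. They noted that a larger bond dimension raises accuracy but may lead to overfitting. Their evidence is empirical. It leaves open how much data is needed to reach the best accuracy that a given bond dimension allows.

Parameter counting suggests that each additional memory qubit multiplies the required data by four. We prove that, for independent and hidden Markov features, the correct factor is essentially two. The result holds for arbitrary gates, ancillas and noise inside the gates, and it assumes nothing about the labels. It concerns the number of examples only: our learner is not computationally efficient, and we report no experiments.

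Section 2 reviews earlier work and lists the contributions. Section 3 describes the encoding and the classifier. Section 4 develops the learner and proves the results, and Section 5 concludes.

## 2. Prior work

Stoudenmire and Schwab [2] used matrix product states for supervised learning in 2016. Grant et al. [3] and Huggins et al. [4] turned tensor networks into quantum classifiers. Bhatia et al. [1] then evaluated the MPS circuit studied here.

Cheng, Hsieh and Yeh [5] showed that a single unknown measurement can be learned from a number of examples linear in its dimension. Banchi, Pereira and Pirandola [6] refined this for a fixed encoding. In an MPS classifier all $N$ gates are trained, so the relevant dimension in these results is $2^N$.

In 2021, Khavari and Rabusseau [7] bounded the VC dimension of a classical MPS with bond dimension $r$ and local dimension $d$ by $O(dNr^2\log N)$. Caro et al. [8] proved that $\widetilde O(T/\varepsilon^2)$ examples suffice for circuits with $T$ trainable local gates. With the gate dimension made explicit, their covering argument gives $\widetilde O(N\chi^2/\varepsilon^2)$ for the unitary MPS circuit. The recent guarantees of Nair and Ferrie [9] for tensor-train surrogates also rest on parameter counting.

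Huang, Chen and Preskill [10] and Chen et al. [11] learned arbitrary channels on random product inputs. The bound of [11] is $N^{O(\log(1/\varepsilon)/\eta)}$, provided the second-moment matrix of each Bloch vector has norm at most $1-\eta$. It does not depend on $\chi$. However, it is superpolynomial as $\varepsilon\to0$, and it covers neither features encoded in basis states nor correlated features.

In 2026, Wang [12] studied the online capacity of $N$-step processes probed by adaptive quantum testers and determined it for fixed memory. For $\chi=N^2$, Wang obtained the lower bound $\Omega(N^4/\log^2N)$ and left the joint dependence on length and memory open. Our lower bound has the same order at that point and also accumulates phases on a control qubit. It applies to independent training examples and uses no external tester.

To our knowledge, no earlier upper bound for this classifier is both linear in $\chi$ and polynomial in $N$ and $1/\varepsilon$, even for independent binary features. Our contributions are as follows.

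- We bound the metric entropy of MPS quantum classifiers nearly linearly in $\chi$ (Theorem 4.1). The method extends to entangled data and tree circuits (Corollary 4.1).
- We give a learner that needs correspondingly few examples and does not know the input distribution (Theorem 4.2). This is the main result.
- We show that linear dependence on $\chi$ is necessary (Theorem 4.3).
- We approximate the classifier by a classical MPS of bond dimension $\chi/\varepsilon^2$ (Theorem 4.4).

## 3. Matrix product state

For each site $t=1,\dots,N$, fix a feature set $X_t$ and a space $V_t$ of bounded measurable real functions on $X_t$. We assume that $V_t$ contains the constants and has dimension at most $d$. A function is an MPS of bond dimension $r$ if

$$g(x)=G_1(x_1)G_2(x_2)\cdots G_N(x_N),$$

where $G_t$ is an $r_{t-1}\times r_t$ matrix with entries in $V_t$, all $r_t\le r$, and $r_0=r_N=1$. We use the standard description by nested subspaces [13]. If

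$$L_0=\mathbb R,\qquad L_t\subseteq L_{t-1}\otimes V_t,\qquad \dim L_t\le r, \tag{1}$$

then every element of $L_N$ is such an MPS.

We write $\Pi_L$ for the orthogonal projector onto $L$ and $\preceq$ for the positive semidefinite order. The symbols $\widetilde O$ and $\widetilde\Omega$ hide logarithmic factors.

### 3.1 Encoding of classical data

As in [1], a vector $x\in[-\pi,\pi]^N$ is encoded as the product of the qubit states

$$|\phi(x_t)\rangle=\cos x_t\,|0\rangle+\sin x_t\,|1\rangle .$$

The entries of $|\phi(x_t)\rangle\langle\phi(x_t)|$ lie in $V_t=\mathrm{span}\{1,\cos2x_t,\sin2x_t\}$, so $d=3$. The values $0$ and $\pi/2$ encode a classical bit. The learner sees the features $x$ and a label $y\in\{0,1\}$.

### 3.2 Quantum circuit classifier

The memory has dimension $\chi$, which is the bond dimension of the circuit. At step $t$, a gate acts on the memory, the $t$-th data qubit and any fresh ancillas. Everything except the memory is then discarded. The step is therefore a channel $\Phi_t^{x_t}$ on the memory. The final measurement gives label 1 with probability

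$$p(x)=\mathrm{Tr}\big[M\,\Phi_N^{x_N}\circ\cdots\circ\Phi_1^{x_1}(\rho_0)\big],\qquad 0\preceq M\preceq I. \tag{2}$$

**Definition 3.1.** A *sequential classifier* is a function of the form (2) such that $x_t\mapsto \mathrm{Tr}[Y\Phi_t^{x_t}(Y')]$ belongs to $V_t$ for all $t$ and all Hermitian $Y,Y'$. An *MPS quantum classifier* is one obtained from the circuit above with the encoding of Section 3.1.

Expanding (2) in a Hermitian basis shows that $p$ lies in $V_1\otimes\cdots\otimes V_N$ and is a classical MPS of bond dimension $\chi^2$.

Performance on unseen data is measured by a cost

$$J(p)=\mathbb E\,c(p(x),y),$$

where $c$ takes values in $[0,1]$ and is 2-Lipschitz in its first argument. Two choices are of particular interest:

- The squared cost $c=(p-y)^2$, which is used in [1].
- The single-shot error $c=|p-y|$, for which $1-J(p)$ is the accuracy of one run of the circuit.

For a family of classifiers and an input distribution $\mu$, let $\mathrm{Ent}(\varepsilon)$ be the natural logarithm of the largest size of a subfamily whose pairwise $L^2(\mu)$ distances exceed $\varepsilon$.

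## 4. Model development

### 4.1 Data model and preprocessing

**Definition 4.1.** A *hidden Markov source with $h$ states* starts at $z_0=1$. At step $t$ it draws a state $z_t\in\{1,\dots,h\}$ and a feature $x_t$ from a joint law $T_t(\cdot\mid z_{t-1})$. Only the features are observed.

The case $h=1$ is an arbitrary product distribution. Mixtures of $h$ product distributions are also included.

We first treat a product distribution $\mu=\mu_1\times\cdots\times\mu_N$ and make two simplifications.

*Finite support.* The inner product on $V_1\otimes\cdots\otimes V_N$ depends on $\mu_t$ only through the Gram matrix of a basis of $V_t$. This is the mean of a bounded random matrix, and hence a finite convex combination of its values. We may therefore take $X_t$ finite, with every point of positive probability.

*Weak noise.* For $0<\beta<1$, replace each $\Phi_t^{x_t}$ by $(1-\beta)\Phi_t^{x_t}+\beta\,\mathrm{Tr}(\cdot)I/\chi$. The result is again a sequential classifier, and $p$ changes pointwise by at most $N\beta$.

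Lemmas 4.1–4.3 refer to the classifier after these changes. Put $B=\chi/\beta$, and let $\mathcal H_t$ be the real space $L^2(\mu_1\times\cdots\times\mu_t)$. An operator on $\mathcal H_t$ also acts on $\mathcal H_N$, as the identity on the later features. Its trace is always taken on $\mathcal H_t$.

### 4.2 Development phases

There are four phases. The first replaces the quantum memory by a classical Markov kernel. The second uses this kernel to find small subspaces with short descriptions. The third controls the accumulation of errors along the chain, and the fourth counts the classifiers.

**First phase: a Markov kernel.** For a prefix $x=(x_1,\dots,x_t)$ with $t\ge1$, let $\rho_x$ be the memory state. Its average $\sigma_t=\mathbb E\rho_x$ satisfies $\sigma_t\succeq I/B$. Define

$$P_t(x,x')=\mathrm{Tr}\big[\rho_x\sigma_t^{-1/2}\rho_{x'}\sigma_t^{-1/2}\big],\qquad (P_tg)(x)=\mathbb E_{x'}P_t(x,x')g(x').$$

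This is the kernel of the pretty good measurement of the prefix.

We use the following theorem of Petz [14]; see also [15]. For Hermitian $Z$ and positive definite $\sigma$, put $\Gamma(Z,\sigma)=\mathrm{Tr}[Z\sigma^{-1/2}Z\sigma^{-1/2}]$. For every channel $\Lambda$ with $\Lambda(\sigma)$ positive definite,

$$\Gamma(\Lambda(Z),\Lambda(\sigma))\le\Gamma(Z,\sigma). \tag{3}$$

**Lemma 4.1.** *The kernels have the following properties.*

1. *$P_t$ is symmetric, $0\le P_t(x,x')\le B$, and $\mathbb E_{x'}P_t(x,x')=1$.*
2. *$0\preceq P_t\preceq I$ and $\mathrm{Tr}\,P_t\le\chi$.*
3. *On $\mathcal H_N$ we have $P_1\succeq P_2\succeq\cdots\succeq P_N\succeq|p\rangle\langle p|$.*

*Proof.* The matrix $\sigma_t^{-1/2}\rho_{x'}\sigma_t^{-1/2}$ is positive semidefinite, has norm at most $B$ and has mean $I$. This proves part 1. A symmetric Markov kernel is a contraction, so $P_t\preceq I$.

For $g\in\mathcal H_t$, put $Z_g=\mathbb E\,g(x)\rho_x$. Then

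$$\langle g,P_tg\rangle=\Gamma(Z_g,\sigma_t)=\|\sigma_t^{-1/4}Z_g\sigma_t^{-1/4}\|_F^2\ge0 .$$

Since $\rho_x\preceq I$, we also have $\mathrm{Tr}\,P_t=\mathbb E P_t(x,x)\le\mathbb E\,\mathrm{Tr}[\rho_x\sigma_t^{-1}]=\chi$. This proves part 2.

For $t\ge2$ and $b\in X_t$, write $g_b=g(\cdot,b)$. Apply (3) to the channel that measures a classical register holding $b$, applies $\Phi_t^b$ and discards that register. Take

$$Z=\bigoplus_b\mu_t(b)Z_{g_b},\qquad \sigma=\bigoplus_b\mu_t(b)\sigma_{t-1}.$$

Their images are $Z_g$ and $\sigma_t$. Hence $\langle g,P_tg\rangle\le\sum_b\mu_t(b)\langle g_b,P_{t-1}g_b\rangle$, which says that $P_t\preceq P_{t-1}$.

Finally, for $g\in\mathcal H_N$, the Cauchy–Schwarz inequality gives

$$\langle p,g\rangle^2=(\mathrm{Tr}\,MZ_g)^2\le\mathrm{Tr}[M\sigma_N^{1/2}M\sigma_N^{1/2}]\,\langle g,P_Ng\rangle\le\langle g,P_Ng\rangle ,$$

where the last step uses $0\preceq M\preceq I$. ∎

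**Second phase: a random subspace.** We combine Maurey's sampling argument [16] with determinantal sampling, for which we need the following identity [17, Lemma 5]. Given finitely many vectors $b_\tau$, put $C=\sum_\tau|b_\tau\rangle\langle b_\tau|$. Choose an index set $S$ with probability

$$\Pr(S)=\frac{\det\big(\langle b_\tau,b_{\tau'}\rangle\big)_{\tau,\tau'\in S}}{\det(I+C)} .$$

Then the projector $\Pi_S$ onto the span of the chosen vectors satisfies

$$\mathbb E\,\Pi_S=C(I+C)^{-1}. \tag{4}$$

Fix an integer $k\ge1$ and a number $0<\lambda\le1$, and set

$$r=\lceil 8\chi\lambda^{-1/(2k)}\rceil,\qquad s=\lceil 8d/\lambda\rceil,\qquad \kappa=\frac1{2r+2}\Big(\frac{\lambda}{B^sdr}\Big)^{r}. \tag{5}$$

**Lemma 4.2.** *For each subspace $A\subseteq\mathcal H_t$ with $\dim A\le dr$, there is a probability law $\pi_A$ on subspaces $L\subseteq A$ of dimension at most $r$. It depends only on $A,\mu,r,s$, and for every classifier and every $w\in\mathcal H_N$,*

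$$\pi_A\big\{L:\ \|(\Pi_A-\Pi_L)P_t^kw\|^2\le4\lambda\|w\|^2\big\}\ge\kappa .$$

*Proof.* Assume $a=\dim A>0$, since otherwise there is nothing to prove. For each prefix $x$, define $u(x)\in A$ by $\langle u(x),g\rangle=g(x)$ for all $g\in A$. Then $\mathbb E|u(x)\rangle\langle u(x)|=I_A$ and $\mathbb E\|u(x)\|^2=a$.

For a tuple of prefixes $\tau=(x^{(1)},\dots,x^{(s)})$, put

$$\xi_\tau=\frac1s\sum_{i=1}^su(x^{(i)}),\qquad \nu(\tau)=\mu^{\otimes s}(\tau)\,\frac1{sa}\sum_{i=1}^s\|u(x^{(i)})\|^2 ,$$

where $\mu^{\otimes s}$ is the law of $s$ independent prefixes. Thus $\nu$ is a probability law. To sample from $\pi_A$, choose $j$ uniformly from $\{0,\dots,r\}$, draw $j$ independent tuples from $\nu$, and take the span of their vectors $\xi_\tau$. This law does not involve the classifier. We compare it with a law that does.

Write $P=P_t$. Draw a prefix $x'$ from $\mu$. Then draw $x^{(1)},\dots,x^{(s)}$ independently with density $P^k(\cdot,x')$ relative to $\mu$, where $P^k$ is the $k$-step kernel. Call the law of this tuple $\nu_P$. Since $P^k(x,x')\le B$, we have $\nu_P\le B^s\mu^{\otimes s}$.

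Each $x^{(i)}$ has marginal $\mu$, and the conditional mean of $\langle u(x^{(i)}),g\rangle$ given $x'$ is $(P^kg)(x')$. With $G=\Pi_AP^{2k}\Pi_A$, it follows that

$$\Sigma:=\mathbb E_{\nu_P}|\xi_\tau\rangle\langle\xi_\tau|=\Big(1-\frac1s\Big)G+\frac1sI_A,\qquad G\preceq\Sigma\preceq G+\frac1sI_A .$$

Apply (4) to $b_\tau=\sqrt{\nu_P(\tau)/\lambda}\;\xi_\tau$, for which $C=\Sigma/\lambda$. Only linearly independent sets are drawn, so $|S|=\mathrm{Tr}\,\Pi_S$. Let $\gamma_i$ be the eigenvalues of $G$ in decreasing order. By the min–max principle, $\gamma_i^{1/(2k)}$ is at most the $i$-th eigenvalue of $P$. Therefore

$$\mathbb E|S|=\mathrm{Tr}\,\Sigma(\Sigma+\lambda)^{-1}\le\sum_i\min\Big\{1,\frac{\gamma_i}\lambda\Big\}+\frac a{s\lambda}\le\chi\lambda^{-1/(2k)}+\frac r8\le\frac r4 .$$

Next put $F=\Pi_AP^k$, so that $FF^{T}=G\preceq\Sigma+\lambda$ on $A$. By (4),

$$\mathbb E\|(\Pi_A-\Pi_S)P^kw\|^2=\lambda\langle Fw,(\Sigma+\lambda)^{-1}Fw\rangle\le\lambda\|w\|^2 .$$

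Call $S$ good if $|S|\le r$ and its squared error is at most $4\lambda\|w\|^2$. Two applications of Markov's inequality show that $S$ is good with probability at least $1/2$.

By convexity of the squared norm, $\|b_\tau\|^2\le(B^sa/\lambda)\nu(\tau)$. For good $S$, Hadamard's determinant inequality gives

$$\Pr(S)\le\prod_{\tau\in S}\|b_\tau\|^2\le\Big(\frac{B^sdr}\lambda\Big)^r\prod_{\tau\in S}\nu(\tau).$$

The procedure defining $\pi_A$ draws $S$ with probability at least $(r+1)^{-1}\prod_{\tau\in S}\nu(\tau)$. Summing over good $S$ proves the lemma. ∎

**Third phase: accumulation of errors.** Lemma 4.2 approximates vectors of the form $P_t^kw$. We now show that $p$ has this form up to remainders whose total effect is small. The proof uses the dyadic decomposition from the Rademacher–Menshov inequality. Put $\ell=1+\lfloor\log_2N\rfloor$.

**Lemma 4.3.** *Let $\theta>0$, $w_t=(P_t+\theta)^{-k}p$ and $e_t=p-P_t^kw_t$. Then $\|w_t\|^2\le\theta^{1-2k}$. Moreover, for all projectors $E_1,\dots,E_N$ onto mutually orthogonal subspaces of $\mathcal H_N$,*

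$$\Big(\sum_t\|E_te_t\|^2\Big)^{1/2}\le(1+\ell)^k\sqrt\theta .$$

*Proof.* Inversion reverses the operator order. By Lemma 4.1,

$$\langle p,(P_t+\theta)^{-1}p\rangle\le\big\langle p,(|p\rangle\langle p|+\theta)^{-1}p\big\rangle\le1. \tag{6}$$

The bound on $w_t$ follows because $(P_t+\theta)^{-2k}\preceq\theta^{1-2k}(P_t+\theta)^{-1}$.

Put $R_0=0$ and $R_t=\theta(P_t+\theta)^{-1}$ for $t\ge 1$. Then $0=R_0\preceq R_1\preceq\cdots\preceq R_N\preceq I$, and (6) gives $\langle p,R_Np\rangle\le\theta$.

For a dyadic interval $D=(a,b]\subseteq(0,N]$, put $R_D=R_b-R_a$. There are $\ell$ possible lengths, and intervals of equal length are disjoint. Hence

$$\sum_DR_D^2\preceq\sum_DR_D\preceq\ell R_N\preceq\ell I. \tag{7}$$

Each $R_t$ is a sum of at most $\ell$ operators $R_D$. So $R_t^jp$ is a sum of at most $\ell^j$ vectors $R_{D_1}\cdots R_{D_j}p$. For $j\ge1$, Cauchy–Schwarz and orthogonality give

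$$\sum_t\|E_tR_t^jp\|^2\le\ell^j\sum_{D_1,\dots,D_j}\|R_{D_1}\cdots R_{D_j}p\|^2\le\ell^{2j}\theta .$$

The last step applies (7) once for each index, starting with $D_1$. Finally,

$$e_t=p-(I-R_t)^kp=-\sum_{j=1}^k\binom kj(-R_t)^jp ,$$

and the triangle inequality completes the proof. ∎

**Fourth phase: counting.**

**Theorem 4.1.** *There is an absolute constant $C$ such that, for every product distribution, every integer $k\ge1$ and every $0<\varepsilon\le1/2$, the sequential classifiers satisfy*

$$\mathrm{Ent}(8\varepsilon)\le C\,d\,\chi\,N^{2+\frac1{2k}}\Big(\frac{(1+\ell)^k}{\varepsilon}\Big)^{4k+2}\ln\frac{\chi N}\varepsilon . \tag{8}$$

*Proof.* Set

$$\beta=\varepsilon/N,\qquad\theta=\varepsilon^2(1+\ell)^{-2k},\qquad\lambda=\theta^{2k}/(4N),$$

and take $r,s,\kappa$ from (5). We generate a random function $g$ as follows. Start with $L_0=\mathbb R$. At step $t$, put $A_t=L_{t-1}\otimes V_t$ and draw $L_t$ from $\pi_{A_t}$. At the end, choose $g$ uniformly from an $\varepsilon$-net of the unit ball of $L_N$ with at most $(3/\varepsilon)^r$ points. The law of $g$ does not depend on any classifier.

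Fix a classifier and let $p$ be its noisy version. Put $E_t=\Pi_{A_t}-\Pi_{L_t}$. The vectors $w_t$ do not depend on the random subspaces, so we can apply Lemma 4.2 conditionally at each step. With probability at least $\kappa^N$,

$$\|E_tP_t^kw_t\|^2\le4\lambda\theta^{1-2k}=\theta/N\quad\text{for all }t .$$

On $\mathcal H_N$ we have $\Pi_{L_t}\preceq\Pi_{A_t}\preceq\Pi_{L_{t-1}}$, so the $E_t$ are mutually orthogonal. Also $\Pi_{A_t}p=\Pi_{L_{t-1}}p$, because $p\in V_1\otimes\cdots\otimes V_N$. Thus $p-\Pi_{L_N}p=\sum_tE_tp$. On the event above, Lemma 4.3 gives

$$\|p-\Pi_{L_N}p\|\le\sqrt\theta+(1+\ell)^k\sqrt\theta\le2\varepsilon .$$

The noise and the net each add at most $\varepsilon$. So $g$ is within $4\varepsilon$ of the original classifier with probability at least $\kappa^N(\varepsilon/3)^r$.

For classifiers at pairwise distance greater than $8\varepsilon$, these events are disjoint. Hence

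$$\mathrm{Ent}(8\varepsilon)\le N\ln(1/\kappa)+r\ln(3/\varepsilon)=O(Nrs\ln B).$$

Here we used $B=\chi N/\varepsilon\ge2$ and $\ln(dr/\lambda)\le\ln\chi+2\ln s$. Substituting $rs\le81\,d\chi\lambda^{-1-1/(2k)}$ gives (8). ∎

**Corollary 4.1.**

(a) *Under a hidden Markov source with $h$ states, (8) holds with $\chi$ replaced by $h\chi$ and $d$ by $h^2d$.*

(b) *Let the data qubits, possibly entangled, be emitted from an $h$-dimensional quantum register by independent random channels $\mathbb C^h\to\mathbb C^h\otimes\mathbb C^2$. Then the outputs of the MPS circuits satisfy (8) with $\chi$ replaced by $h\chi$ and $d$ by $4h^4$.*

(c) *Consider circuits on a fixed binary tree with the encoded qubits at the leaves. Each internal node applies a channel from its two children to a register of dimension $\chi$, and the root is measured. For independent features,*
$$\mathrm{Ent}(10\varepsilon)=O\big(\chi^2N^5\varepsilon^{-8}\ln(\chi N/\varepsilon)\big).$$

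For comparison, a unitary on two such registers has $\chi^4$ parameters.

*Proof.* (a) Let $\omega_t$ list one draw from $T_t(\cdot\mid z)$ for each state $z$, independently over $t$. Following the hidden state through these lists gives a fixed map $\omega\mapsto x$ whose output has the law of the source.

Store the hidden state in the memory. Then $\omega\mapsto p(x(\omega))$ is a sequential classifier with memory $h\chi$ and independent features $\omega_t$. Its local space is spanned by the functions

$$\mathbf 1[\text{the draw for }z\text{ has state }z']\cdot v(\text{the feature in that draw}),\qquad v\in V_t .$$

This space contains the constants and has dimension at most $h^2d$. Distances between classifiers are unchanged.

(b) Include the source register in the memory and take the random channel as the feature. Each step is linear in its Choi matrix, which has $4h^4$ real coordinates.

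(c) Add noise $\beta=\varepsilon/N$ at every internal node $v$. Along the path from $v$ to the root, the circuit is sequential, and its first feature is the tuple of leaves below $v$. Lemma 4.1 therefore gives a kernel $P_v\succeq|p\rangle\langle p|$. With $\theta=\varepsilon^2/N$, inequality (6) gives $p=P_vw+\theta w$ with $\|w\|^2\le1/\theta$.

Start with $V_t$ at the leaves and move upward. Let $A_v$ be the tensor product of the two children's subspaces. Apply Lemma 4.2 with $k=1$, $\lambda=\theta^2$ and $d=r$. With probability at least $\kappa$, we have $\|(\Pi_{A_v}-\Pi_{L_v})p\|\le3\sqrt\theta$.

The product of the current projectors decreases at each node. Its successive differences are orthogonal and are dominated by $\Pi_{A_v}-\Pi_{L_v}$. The total error is thus at most $3\varepsilon$. Counting as in Theorem 4.1, with $rs=O(\chi^2/\theta^4)$, proves the claim. ∎

### 4.3 Results: a sufficient number of examples

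**Theorem 4.2.** *Let $\mathcal G$ be any nonempty family of MPS quantum classifiers with $N$ features and memory dimension $\chi$. Let $h,k\ge1$ be integers and $0<\varepsilon,\delta\le1/2$. There is a learner that uses*

$$m=O\left(\frac{h^3\chi\,N^{2+\frac1{2k}}}{\varepsilon^2}\Big(\frac{128(1+\ell)^k}{\varepsilon}\Big)^{4k+2}\ln\frac{h\chi N}{\varepsilon}+\frac{\ln(1/\delta)}{\varepsilon^2}\right)$$

*independent examples, with an absolute implied constant, and has the following guarantee. For every law of $(x,y)$ whose features come from a hidden Markov source with $h$ states, with probability at least $1-\delta$ it returns $\hat p\in\mathcal G$ such that*

$$J(\hat p)\le\inf_{p\in\mathcal G}J(p)+\varepsilon .$$

*Proof.* We estimate the source and then minimize the empirical cost over a cover, following Benedek and Itai [18]. Put $\eta=\varepsilon/16$.

*Rounding.* Round each feature to a grid of $O(N/\eta)$ points, with error at most $\eta/N$. The trace distance between $|\phi(a)\rangle$ and $|\phi(b)\rangle$ is $|\sin(a-b)|$. So rounding changes every $p$ by at most $\eta$. The rounded features have a law $\mu'$ that is again a hidden Markov source with $h$ states.

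*Estimating the source.* A source on the grid is specified by at most $Nh$ laws, each on $O(hN/\eta)$ outcomes. Approximate each law within total variation distance $\eta/N$ by a point of a fixed net. This gives a finite list $\mathcal M$ of hidden Markov sources with

$$\ln|\mathcal M|=O\big(N^2h^2\eta^{-1}\ln(N/\eta)\big).$$

Coupling the steps shows that some member of $\mathcal M$ is within $\eta$ of $\mu'$.

Given $O(\eta^{-2}\ln(|\mathcal M|/\delta))$ samples, the minimum distance estimate returns, with probability at least $1-\delta/2$, a member whose distance is at most three times the best distance plus $\eta$ [19, Chapter 6]. We thus obtain $\hat\mu\in\mathcal M$ within $4\eta$ of $\mu'$.

*Building a cover.* Let $\mathcal C\subseteq\mathcal G$ be a maximal set with pairwise $L^2(\hat\mu)$ distances greater than $\eta$. Corollary 4.1(a), at accuracy $\eta/8$, bounds $\ln|\mathcal C|$. Every $p\in\mathcal G$ has some $p'\in\mathcal C$ with $\mathbb E_{\hat\mu}|p-p'|\le\eta$. Under the true law,

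$$\mathbb E|p-p'|\le2\eta+4\eta+\eta=7\eta ,$$

and so $J(p')\le J(p)+14\eta$.

*Selection.* Draw $O(\eta^{-2}\ln(2|\mathcal C|/\delta))$ fresh examples. By Hoeffding's inequality, with probability at least $1-\delta/2$, every empirical cost on $\mathcal C$ is within $\eta$ of its mean. The empirical minimizer then has excess cost at most $16\eta=\varepsilon$. The two sample sizes together are within the stated bound. ∎

Taking $k=1$ gives

$$m=\widetilde O\big(h^3N^{5/2}\chi/\varepsilon^{8}\big).$$

For fixed $\varepsilon$ and $\delta$, taking $k=\lceil(\ln 2N)^{1/4}\rceil$ gives

$$m\le h^3N^{2+o(1)}\chi\ln(2h\chi).$$

For fixed $h$, this is polynomially smaller than the parameter count $N\chi^2$ whenever $\chi\ge N^{1+c}$ with a constant $c>0$. That corresponds to a memory of only $(1+c)\log_2N$ qubits.

### 4.4 Results: a necessary number of examples

**Theorem 4.3.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\chi\ge16$ be a power of two, and suppose that $K=\lfloor N/(8\log_2\chi)\rfloor\ge1$. Let $\mathcal G$ consist of the MPS quantum classifiers with unitary gates, and use the squared cost. Any learner that achieves excess cost at most $\varepsilon_0$ with probability $2/3$, for all laws allowed in Theorem 4.2, needs*

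$$\Omega\big(K\chi\min\{K,\chi,\sqrt h\}\big)$$

*examples. This holds even if it knows the input distribution and may return any predictor.*

*Proof.* Write $\chi=2^{q+4}$, and let $n$ be the largest power of two not exceeding $\min\{K,2^q,\sqrt h\}$. Divide the memory into a phase qubit, a sign qubit, an address register of dimension $2^q/n$, and a work register $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^n$.

*The source.* All features encode bits. The hidden state is a uniformly random pair $(i,j)\in\{0,\dots,n-1\}^2$, chosen once. The source emits a uniform address $a$, followed by $K$ blocks. Block $b$ consists of a fresh uniform sign $\varsigma_b$, then $2+\log_2n$ zeros, then three copies of the bits of $(i,j)$. This uses at most $q+K(7q+3)\le N$ sites. The remaining features are zero.

*The parameters.* Choose an absolute constant $c_0\ge2$ such that, for every $n$, at least 99% of the $n\times n$ sign matrices have operator norm at most $c_0\sqrt n$ [20, Theorem 4.4.5]. A classifier is specified by one such matrix $H_{b,a}$ for each block and address. Put $\alpha=1/(c_0\sqrt K)$. Since $\|\alpha H_{b,a}\|\le1$, there is an orthogonal $2n\times2n$ matrix $U_{b,a}$ with upper left block $\alpha H_{b,a}$.

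*The circuit.* Prepare the phase qubit in $|+\rangle$ and swap the address into the memory. In each block, swap in the sign, and reset the work register by swapping in the zeros.

A Hadamard gate and NOT gates controlled by the first work qubit and one copy of $(i,j)$ implement a unitary that prepares

$$|\psi\rangle=(|0,0,i\rangle+|1,0,j\rangle)/\sqrt2 .$$

The other two copies implement the inverse of this unitary and the unitary again. With a controlled reflection about the zero state between them, they give a controlled reflection about $|\psi\rangle$. Gates that involve no data qubit are merged into a neighbouring gate.

We can therefore apply the following operator to $|\psi\rangle$, controlled by the phase qubit:

$$Y=e^{\mathrm i\pi W/4}\,(2|\psi\rangle\langle\psi|-I)\,e^{\mathrm i\pi W/4},\qquad W=\varsigma_b\begin{pmatrix}0&U_{b,a}\\U_{b,a}^T&0\end{pmatrix}.$$

This is a short sequence of the kind used in quantum signal processing [21]. We have $W^2=I$ and $w:=\langle\psi|W|\psi\rangle=\alpha\varsigma_bH_{b,a}(i,j)$. Hence

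$$\langle\psi|Y|\psi\rangle=(1+\mathrm iw)^2-\mathrm iw=1-\alpha^2+\mathrm i\alpha\varsigma_bH_{b,a}(i,j).$$

When the work register is discarded, the coherence of the phase qubit is multiplied by this number. Measuring that qubit along the $y$ axis after all blocks gives

$$p_H=\frac12+\frac\varrho2\sin\Big(\gamma\sum_{b=1}^K\varsigma_bH_{b,a}(i,j)\Big),$$

where $\gamma=\arctan\frac{\alpha}{1-\alpha^2}$ and $\varrho=(1-\alpha^2+\alpha^4)^{K/2}\ge1-K\alpha^2\ge3/4$.

*Separation.* Put $\zeta=\cos2\gamma$. Then $0<\zeta\le1-2\alpha^2$, so $\zeta^K\le e^{-2/c_0^2}$. Suppose $v,v'\in\{\pm1\}^K$ differ in $\Delta$ places. Independence of the signs and the product formula for sines give

$$\mathbb E_\varsigma\big(\sin(\gamma\,\varsigma\cdot v)-\sin(\gamma\,\varsigma\cdot v')\big)^2=(1-\zeta^\Delta)(1+\zeta^{K-\Delta})\ge\frac\Delta K(1-\zeta^K).$$

The inequality uses concavity of $\Delta\mapsto1-\zeta^\Delta$.

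The full table $H$ has $Q=K2^qn$ entries. Averaging over $a,i,j$ shows that two tables differing in at least $Q/4$ entries satisfy

$$\|p_H-p_{H'}\|^2\ge c_1:=\tfrac9{256}\big(1-e^{-2/c_0^2}\big).$$

At least $0.99^Q2^Q$ tables obey the norm constraint. By Hoeffding's inequality, a Hamming ball of radius $Q/4$ contains at most $e^{-Q/8}2^Q$ tables. Greedy selection therefore gives a family $\mathcal P$ of at least $\max\{2,e^{Q/9}\}$ classifiers with pairwise squared distance at least $c_1$.

*Counting labels.* Choose $p$ uniformly from $\mathcal P$, and let $y=1$ with probability $p(x)$. The excess squared cost of a predictor $\hat p$ is $\|\hat p-p\|^2$. If this is at most $\varepsilon_0=c_1/5$, the predictor identifies $p$.

The inputs are independent of $p$, and $m$ labels have only $2^m$ possible values. So $p$ is identified with probability at most $2^m/|\mathcal P|$. Success probability $2/3$ forces $m=\Omega(Q)$, as claimed. ∎

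Table I compares the bounds.

**Table I.** Number of training examples, with logarithmic factors omitted.

| Result | Number of examples | Features |
|---|---|---|
| Arbitrary measurement [5] | $2^N\,\mathrm{poly}(1/\varepsilon)$ | arbitrary |
| Parameter counting, unitary gates [8] | $N\chi^2/\varepsilon^2$ | arbitrary |
| Low-degree learning [11] | $N^{O(\log(1/\varepsilon)/\eta)}$ | independent, with the moment condition of Section 2 |
| Theorem 4.2 with $k=1$ | $h^3N^{5/2}\chi/\varepsilon^8$ | hidden Markov |
| Theorem 4.2 at fixed $\varepsilon$ | $h^3N^{2+o(1)}\chi$ | hidden Markov |
| Theorem 4.3 (lower bound, $N\ge8\log_2\chi$) | $N\chi\min\{N,\chi,\sqrt h\}$ | hidden Markov |

For example, take independent binary features, $\chi=2^{N/8}$ and a small fixed excess squared cost. The best earlier bound in the table is $2^{N/4}\,\mathrm{poly}(N)$. Theorems 4.2 and 4.3 show that the true sample complexity is $2^{N/8}$ up to a polynomial factor in $N$.

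### 4.5 Results: classical representation

The direct classical representation of (2) has bond dimension $\chi^2$. The same kernels give an approximation whose bond dimension is linear in $\chi$ and independent of $N$. The proof uses an inertia argument of the kind found in Hankel-norm model reduction [22].

**Theorem 4.4.** *For every product distribution, every sequential classifier $p$ and every $0<\varepsilon\le1$, there is a real MPS $g$ of bond dimension at most $\chi/\varepsilon^2$ with $\|p-g\|\le\varepsilon$.*

*Proof.* First consider the noisy classifier. Put $\mathcal V_t=V_1\otimes\cdots\otimes V_t$. We construct subspaces satisfying (1), with $r=\lfloor\chi/\varepsilon^2\rfloor$, such that the quadratic form of $P_t-\varepsilon^2$ is negative definite on $\mathcal V_t\ominus L_t$.

By induction and Lemma 4.1, this form is negative definite on $(\mathcal V_{t-1}\ominus L_{t-1})\otimes V_t$, which is the zero space when $t=1$. Extend that space to a maximal negative definite subspace of $\mathcal V_t$. By Sylvester's law of inertia, its codimension is the number of eigenvalues at least $\varepsilon^2$ of the compression of $P_t$ to $\mathcal V_t$. This number is at most $\chi/\varepsilon^2$. Let $L_t$ be its orthogonal complement in $\mathcal V_t$.

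Put $g=\Pi_{L_N}p$ and $e=p-g$. Then

$$\|e\|^4=\langle p,e\rangle^2\le\langle e,P_Ne\rangle\le\varepsilon^2\|e\|^2 .$$

Finally, let $\beta\to0$. The approximants have norm at most one. The MPS of a given bond dimension form a closed subset of $\mathcal V_N$, because they are defined by rank bounds across the cuts [13]. A convergent subsequence gives the required $g$. ∎

## 5. Conclusion

For independent and hidden Markov features, a nearly optimal MPS quantum classifier can be selected from a number of examples that is linear in the bond dimension, up to a logarithm. This is a quadratic improvement over parameter counting, and the exponent of $\chi$ is optimal. The saving comes from a Markov kernel of trace at most $\chi$, which controls what the memory can contribute to the output.

Several questions remain open. For independent features and fixed accuracy, the exponent of $N$ lies between 1 and 2, and we have not optimized the powers of $h$ and $1/\varepsilon$. The guarantee applies to the learner of Theorem 4.2 and does not show that every training procedure avoids overfitting. We also do not know whether a bound $\chi\,\mathrm{poly}(N,1/\varepsilon)$ holds for arbitrary input distributions.
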